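\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Zeroth law for the unnormalized nonextensive expectation\\ without the factorization hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the zeroth law of thermodynamics for Tsallis entropy with the unnormalized expectation and the pseudoadditive Hamiltonian $H_A+H_B-\lambda H_AH_B$. The entropy is maximized over all joint states, and no factorization is assumed. For macroscopic bodies and every $q>0$, $q\neq1$, with $\lambda/(1-q)>0$, all bodies reach one temperature, which we determine. It cannot exceed $(1-q)/\lambda$ if $q<1$ and cannot fall below this value if $q>1$. The usual factorization hypothesis is exponentially accurate on one side of a sharp transition and false on the other. Heat and work are examined in both phases.
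\end{abstract}

\section{Introduction}

Thermodynamics assigns to each body a temperature and forces, which take equal values on bodies in mutual equilibrium. A statistical theory should deduce this zeroth law from its own equilibrium states.

In Maxwell--Boltzmann statistics (MBS) the deduction is immediate. Maximizing the Gibbs entropy $S_1=-\Tr\rho\ln\rho$ of a system $A+B$ at fixed mean of $H_A+H_B$ gives $\rho\propto e^{-\beta H_A}\otimes e^{-\beta H_B}$. The independence of the two bodies and the equality of their temperatures are both conclusions.

Nonextensive statistical mechanics (NSM) with the unnormalized expectation \cite{Tsallis,Curado} starts instead from
\begin{equation}\label{SE}
S=\frac{\Tr\rho^q-1}{1-q},\qquad E=\Tr\rho^qH,\qquad \Tr\rho=1,
\end{equation}
where we set Boltzmann's constant to one. Wang \cite{Wang} obtained $\beta(A)=\beta(B)$, with $\beta=\partial S/\partial E$, from two assumptions. The first is the factorization $\rho=\rho_A\otimes\rho_B$. The second is an energy rule which, on product states, is the expectation of
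\begin{equation}\label{rule}
H=H_A+H_B-\lambda H_AH_B
\end{equation}
with $\lambda=(1-q)\beta$. A given coupling $\lambda$ therefore meets these assumptions at just one value of $\beta$.

Other treatments of the zeroth law \cite{AMPP,Abe,WNLP,Ou,Scarfone,JJT} also express the total entropy through the entropies of the parts and then impose stationarity. The general form of this argument, for nonadditive entropy and nonadditive energy together, is due to Bir\'o and V\'an \cite{BV}. For Tsallis entropy the composition rule used there is that of product states, and such states need not maximize the entropy \cite{Nauenberg,Hasegawa}. For additive Hamiltonians, R\'enyi ensembles have been related to MBS in the thermodynamic limit without this hypothesis \cite{Parvan,Giudice}. We know of no corresponding result for the rule (\ref{rule}), although it was introduced to make the zeroth law hold.

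In this letter $\lambda$ is a fixed coupling and the entropy is maximized globally over all density matrices of the total system. We prove the zeroth law for macroscopic bodies, with internal interactions allowed, throughout the range of entropies. Two phases appear. In the first, the temperature is locked at $(1-q)/\lambda$, and Wang's product state is correct up to an exponentially small error. In the second, the temperature varies and the factorization fails, but the zeroth law still holds.

A limiting temperature was found earlier for nonadditive energy with Gibbs entropy, through a divergence of the mean energy \cite{Peshier,BV}. Ours occurs for bounded spectra, and for $q>1$ it is a lower bound. It comes from the known sensitivity of R\'enyi entropy to very improbable states \cite{Lesche,Bunte}. Our use of relative entropy to compare ensembles follows \cite{Csiszar,Mueller}.

\section{The zeroth law}

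We fix $q>0$, $q\neq1$, and a coupling with the same sign as in \cite{Wang}:
\[
\beta_*=\frac{\lambda}{1-q}>0,\qquad a=|\lambda| .
\]
All Hilbert spaces are finite dimensional. Each Hamiltonian has lowest eigenvalue $0$ and satisfies $1-\lambda H>0$, so that (\ref{rule}) is increasing in both arguments. The deformed energy and the R\'enyi entropy \cite{WL,BV} are
\[
L=-\frac1\lambda\ln(1-\lambda H),\qquad R=\frac{\ln\Tr\rho^q}{1-q}.
\]
The rule (\ref{rule}), iterated over several bodies, reads $L=\sum_jL_j$, and $R$ is an increasing function of $S$. We write
\[
\gamma_b=\frac{e^{-bL}}{\Tr e^{-bL}},\qquad \sigma=\gamma_{\beta_*},\qquad Z_*=\Tr e^{-\beta_*L}.
\]
The state $\sigma\propto\bigotimes_j[1-(1-q)\beta_*H_j]^{1/(1-q)}$ is the product state of \cite{Wang}. Means in $\sigma$ are denoted by $\langle\cdot\rangle$. We use the relative entropy $D(\rho\|\tau)=\Tr\rho(\ln\rho-\ln\tau)$ and the distance $\delta(\rho,\tau)=\frac12\|\rho-\tau\|_1$. The letters $c,C$ denote positive constants independent of the size of the system.

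\paragraph{Equilibrium states.}
For $\beta>0$, the unique maximizer of $S-\beta E$ is the usual distribution
\begin{equation}\label{can}
\rho_\beta\propto[1-(1-q)\beta H]_+^{1/(1-q)} .
\end{equation}
To see this, let $G_i$ be the eigenvalues of $G=1-(1-q)\beta H$, and let $p_i$ be the diagonal entries of $\rho$ in an eigenbasis of $H$. We have $S-\beta E=(\Tr\rho^qG-1)/(1-q)$. For $q<1$, the inequalities of Jensen and H\"older give
\[
\Tr\rho^qG\le\sum_{G_i>0}p_i^qG_i\le\Big(\sum_{G_i>0}G_i^{1/(1-q)}\Big)^{1-q}.
\]
For $q>1$ all $G_i$ are positive and both inequalities are reversed. In either case equality forces (\ref{can}).

Thus $\rho_\beta$ is the unique global maximum of $S$ at its own value of $E$. These are our \emph{equilibrium states}. Comparing the variational inequalities at two values of $\beta$ shows that $E$ and $R$ are nonincreasing in $\beta$. They pass continuously from their values on the uniform state to their values on the uniform ground state.

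Put $\nu=1-\beta_*/\beta<1$. Since $G=(\beta/\beta_*)(e^{-\lambda L}-\nu)$,
\begin{equation}\label{w}
\rho_\beta=\frac{\sigma\,w(L)}{Y},\qquad w(x)=(1-\nu e^{\lambda x})_+^{1/(1-q)},\qquad Y=\langle w\rangle .
\end{equation}
Exact factorization is exceptional. Suppose that $\rho_\beta$ is a product and that an excited level of each of two bodies is populated. Let $k_A,k_B\ne1$ be the values of $1-\lambda H_A$ and $1-\lambda H_B$ on these levels. Factorization requires
\[
(k_Ak_B-\nu)(1-\nu)=(k_A-\nu)(k_B-\nu),
\]
that is, $\nu(1-k_A)(1-k_B)=0$. Hence $\beta=\beta_*$. At other values of $\beta$ we must work with the correlated state (\ref{w}).

\paragraph{Macroscopic bodies.}
A \emph{macroscopic body} is a sequence of systems indexed by $N$, with $0\le L\le CN$, that has the following two properties. Here $\Omega(x)$ counts the eigenvalues of $L$ not exceeding $x$, with multiplicity.
\begin{enumerate}
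\item[(i)] For $x>0$, $N^{-1}\ln\Omega(Nx)$ tends to a concave differentiable function $s(x)$.
\item[(ii)] The function $s(x)-\beta_*x$ has a unique maximizer $u_*$, and $u_*>0$.
\end{enumerate}
Property (i) is the ordinary existence of a microcanonical entropy. It holds when $L$ is a nontrivial translation invariant lattice Hamiltonian of finite range \cite{Simon,Mueller}. Property (ii) says that the body is neither frozen nor at a first order transition exactly at $\beta_*$. Transitions at other temperatures are allowed.

We put $s_{\min}=s(0)=s(0+)$ and $s_*=s(u_*)$. We also put $s_{\max}=\sup s=\lim N^{-1}\ln M$, where $M$ is the dimension, and $\psi(b)=\max_x[s(x)-bx]$.

A finite union of macroscopic bodies is again macroscopic. Indeed, dividing the energy range of each body into short intervals gives $s(u)=\max\{\sum_js_j(x_j):\sum_jx_j=u\}$. This function is concave, and its slope equals that of $s_j$ at any positive optimal $x_j$. The maximizers in (ii) add.

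We specify the equilibrium of the union by its entropy,
\begin{equation}\label{r}
R=Nr+o(N),\qquad s_{\min}<r<s_{\max}.
\end{equation}
By the continuity noted above, every such $r$ is attained. Let $u_r$ be the unique solution of $s(u_r)=r$. We call $r$ \emph{locked} if $(1-q)(r-s_*)>0$, and \emph{free} if $(1-q)(r-s_*)<0$.

\begin{theorem}\label{T1}
Let $\rho$ be equilibrium states of a union of macroscopic bodies, satisfying (\ref{r}). Define
\begin{equation}\label{b}
\begin{array}{lll}
u=\min\{u_r,u_*\},&\quad b=\max\{s'(u_r),\beta_*\}&\quad(q<1),\\[2pt]
u=\max\{u_r,u_*\},&\quad b=\min\{s'(u_r),\beta_*\}&\quad(q>1).
\end{array}
\end{equation}
\begin{enumerate}
\item[(a)] $L/N\to u$ in probability, and $D(\rho\|\gamma_b)=o(N)$.
\item[(b)] Every body has the same inverse temperature $b$. Its reduced state satisfies $D(\rho_j\|\gamma_{j,b})=o(N)$, where $\gamma_{j,b}\propto e^{-bL_j}$. Moreover $L_j/N$ concentrates on the set of maximizers of $s_j(x)-bx$.
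\item[(c)] If $r$ is locked, then $\delta(\rho,\sigma)\le e^{-cN}$ for large $N$.
\item[(d)] If $r$ is free, then $\delta(\rho,\sigma)\to1$ and $|1-\beta_*/\beta|=e^{-\lambda Nu+o(N)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two elementary estimates. Let $L_i$ be the eigenvalues of $L$, and let $\phi$ be continuous and nonincreasing. For a closed set $J$ and for $x>0$,
\begin{equation}\label{lap}
\begin{split}
\limsup\frac1N\ln\sum_{L_i/N\in J}e^{N\phi(L_i/N)}&\le\sup_J(s+\phi),\\
\liminf\frac1N\ln\sum_{L_i\le Nx}e^{N\phi(L_i/N)}&\ge s(x)+\phi(x).
\end{split}
\end{equation}
For the first, cover $J\cap[0,C]$ by short intervals and bound the number of levels in each by $\Omega$. The second follows from the monotonicity of $\phi$. In particular $N^{-1}\ln\Tr e^{-bL}\to\psi(b)$. Also, in the state $\gamma_b$, a closed set of values of $L/N$ containing no maximizer of $s(x)-bx$ has exponentially small probability.

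Write $g(x)=e^{-\beta_*x}w(x)$, so that $\rho=g(L)/\Tr g(L)$. When $\nu\neq0$, define $\ell$ by $|\nu|=e^{-\lambda\ell}$. Any subsequence has a further subsequence on which either $\nu=0$, or the sign of $\nu$ is constant and $\ell/N\to v\in[-\infty,\infty]$. We claim that on the latter subsequence one of two alternatives holds.
\begin{enumerate}
\item[(A)] The function $w-1$ does not change sign, and $|Y-1|\le e^{-cN}$ for large $N$.
\item[(B)] We have $w\le1$, $v=u_r$ and $(1-q)(v-u_*)\le0$. Moreover $L/N\to v$ in probability, and
\begin{equation}\label{gt}
\ln\Tr g(L)^t=N[s(v)-t\beta_*v]+o(N)\qquad(t=1,\ t=q).
\end{equation}
\end{enumerate}
Note that (\ref{gt}) by itself gives
\[
R=\frac{\ln\Tr g(L)^q-q\ln\Tr g(L)}{1-q}=Ns(v)+o(N),
\]
and hence $v=u_r$. If $\nu=0$, (A) is trivial. Four cases remain.

\smallskip\noindent\emph{Case 1: $q<1$, $\nu>0$.}
Here $\ell>0$ and $w(x)=(1-e^{a(x-\ell)})_+^{1/(1-q)}\le1$.

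Suppose $v>u_*$, and choose $x_0\in(u_*,v)$. On $L\le Nx_0$ the difference $1-w$ is exponentially small. The event $L>Nx_0$ has exponentially small probability in $\sigma$. This proves (A).

Suppose $v\le u_*$. The state has rank at most $\Omega(\ell)$, so $R\le\ln\Omega(\ell)$. Since $r>s_{\min}$, this forces $v>0$. We have
\[
c\,e^{-\beta_*x}\mathbf 1_{x\le\ell-1}\le g(x)\le e^{-\beta_*x}\mathbf 1_{x\le\ell}.
\]
For $t=1$ and $t=q$, the function $s(x)-t\beta_*x$ is strictly increasing on $[0,u_*]$. Hence (\ref{lap}) gives (\ref{gt}) and the concentration of $L/N$ at $v$. This proves (B).

\smallskip\noindent\emph{Case 2: $q>1$, $\nu<0$.}
Here $w(x)=(1+e^{a(\ell-x)})^{-1/(q-1)}\le1$.

If $v<u_*$, choose a positive $x_0\in(v,u_*)$. On $L\ge Nx_0$ the difference $1-w$ is exponentially small, and (A) follows as in Case 1.

Suppose $v\ge u_*$. We have
\[
2^{-1/(q-1)}e^{-\beta_*\max(x,\ell)}\le g(x)\le e^{-\beta_*\max(x,\ell)}.
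\]
The largest eigenvalue of $\rho$ is therefore at most $C/\Omega(\ell)$, so $R\ge\ln\Omega(\ell)-C$. Since $r<s_{\max}$, it follows that $v$ is finite and $s(v)<s_{\max}$. By concavity, $s$ is strictly increasing on an interval extending from $0$ to beyond $v$. For $t=1$ and $t=q$, the function $s(x)-t\beta_*\max(x,v)$ thus has its unique maximum at $v$. Now (\ref{lap}) gives (B).

\smallskip\noindent\emph{Case 3: $q<1$, $\nu<0$.}
Here $w\ge1$ and $Y\ge1$. With $m=|\nu|^{1/(1-q)}/Z_*$, the eigenvalues of $\rho$ and $\sigma$ satisfy
\[
Y\rho_i=(\sigma_i^{1-q}+m^{1-q})^{1/(1-q)}\ge m .
\]
Hence $e^{(1-q)R}\ge M(m/Y)^q$, or
\[
\epsilon:=\frac{Mm}{Y}\le\Big(\frac{e^R}{M}\Big)^{(1-q)/q}.
\]
This is exponentially small because $r<s_{\max}$. Minkowski's inequality with exponent $1/(1-q)$ gives $Y^{1-q}\le1+(Mm)^{1-q}$. Thus $Y^{q-1}\ge1-\epsilon^{1-q}$, which proves (A).

\smallskip\noindent\emph{Case 4: $q>1$, $0<\nu<1$.}
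Again $w\ge1$. Choose $\eta>0$ with $s(\eta)<r$. By H\"older's inequality, the probability of $L\le\eta N$ in $\rho$ is at most
\[
\epsilon:=\big(\Omega(\eta N)e^{-R}\big)^{1-1/q},
\]
which is exponentially small. On $L>\eta N$ we have
\[
w\le w_\eta:=(1-e^{-a\eta N})^{-1/(q-1)} .
\]
So $1-\epsilon\le w_\eta/Y$, which proves (A). The claim is established.

\smallskip
Assume (A). If $w\le1$ then $\sigma\ge Y\rho$, and if $w\ge1$ then $\rho\ge\sigma/Y$. In both cases $\delta(\rho,\sigma)\le|Y-1|$, so $L/N\to u_*$ in probability. Fannes' continuity inequality gives $S_1(\rho)=S_1(\sigma)+o(N)=Ns_*+o(N)$. Therefore
\[
D(\rho\|\sigma)=\beta_*\Tr\rho L+\ln Z_*-S_1(\rho)=o(N).
\]
R\'enyi entropy is nonincreasing in its order, so $(1-q)(R-S_1(\rho))\ge0$. Thus (A) implies $(1-q)(r-s_*)\ge0$.

Assume (B). Then $(1-q)(r-s_*)\le0$. Since $w\le1$,
\begin{equation}\label{S1}
S_1(\rho)\ge\beta_*\Tr\rho L+\ln\Tr g(L)=Ns(v)+o(N).
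\end{equation}
For $b=s'(v)$ we have $\psi(b)=s(v)-bv$, and hence
\[
0\le D(\rho\|\gamma_b)=b\Tr\rho L+\ln\Tr e^{-bL}-S_1(\rho)\le o(N).
\]

So only (A) occurs when $r$ is locked, and only (B) when $r$ is free. At $r=s_*$ both give $u=u_*$ and $b=\beta_*$. As the first subsequence was arbitrary, (a) holds for the whole sequence. Statement (c) follows by starting from a subsequence that attains $\limsup N^{-1}\ln\delta(\rho,\sigma)$. Statement (d) follows from $\ell/N\to u\ne u_*$.

Finally, $\gamma_b=\bigotimes_j\gamma_{j,b}$, and relative entropy decreases under partial traces. This gives the first part of (b). If an event has probabilities $P$ in $\rho_j$ and $Q$ in $\gamma_{j,b}$, the same monotonicity gives $P\ln(1/Q)\le D(\rho_j\|\gamma_{j,b})+\ln2$. Thus $P\to0$ whenever $Q$ is exponentially small, which gives the second part.
\end{proof}

We can now state transitivity. For $x,y>0$, write $(A,x)\sim(B,y)$ if some sequence of equilibrium states of $A+B$ satisfying (\ref{r}) has $L_A/N\to x$ and $L_B/N\to y$ in probability.

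\begin{corollary}
Consider macroscopic bodies whose entropies are strictly concave wherever they increase. Then $(A,x)\sim(B,y)$ if and only if $s_A'(x)=s_B'(y)$ and this common value lies in $[\beta_*,\infty)$ for $q<1$, or in $(0,\beta_*]$ for $q>1$. In particular the relation $\sim$ is transitive.
\end{corollary}

\begin{proof}
Necessity is Theorem \ref{T1}(b) together with (\ref{b}). Conversely, let $b$ be the common slope and take $r=s_A(x)+s_B(y)$. Then $u_r=x+y$ and $s'(u_r)=b$, so (\ref{b}) returns this same $b$. By strict concavity, the maximizers in Theorem \ref{T1}(b) are $x$ and $y$.
\end{proof}

The temperature is therefore $1/b$, which in general differs from $1/\beta$. For $q<1$, Theorem \ref{T1}(d) shows that all free temperatures correspond to multipliers $\beta$ exponentially close to $\beta_*$. For $q>1$ they correspond to exponentially small $\beta$.

\section{The factorization of the joint state}

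In the locked phase, Theorem \ref{T1}(c) proves the factorization hypothesis. By Fannes' inequality, the mutual information $I=S_1(\rho_A)+S_1(\rho_B)-S_1(\rho)$ is then exponentially small. We now show that in the free phase no product state, canonical or not, can replace $\rho$. We also describe the passage between the two phases.

Let $A$ consist of $N_A$ identical units and $B$ of $N_B$ identical units, with $N_A+N_B=N$ and $N_A/N\to\alpha\in(0,1)$. Each unit has a fixed finite spectrum with at least two distinct levels, and all units are coupled by (\ref{rule}). Thus $L$ is a sum of one-unit terms, and (i) and (ii) follow from Cram\'er's theorem. Let $V$ be the variance of $L$ in $\sigma$, and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{T2}
For equilibrium states of these bodies satisfying (\ref{r}):
\begin{enumerate}
\item[(a)] Any fixed number of units converges to a product state. A unit with Hamiltonian $H_1$ has the limit state proportional to $(1-\lambda H_1)^{b/\lambda}$, with $b$ given by (\ref{b}).
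\item[(b)] If $r$ is free, then
\[
I=\tfrac12\ln N+O(1),\qquad \inf_{\tau_A,\tau_B}\delta(\rho,\tau_A\otimes\tau_B)\ge1-CN^{-1/4}.
\]
\item[(c)] If $R=S_1(\sigma)+z\beta_*\sqrt V+o(\sqrt N)$, then $\delta(\rho,\sigma)$ tends to $\Phi(-z)$ for $q<1$ and to $\Phi(z)$ for $q>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Choose at least $cN$ disjoint groups of units with the given composition. By permutation symmetry they have the same reduced state. Relative entropy with respect to a product state is superadditive, so each group has relative entropy at most $D(\rho\|\gamma_b)/(cN)=o(1)$. Pinsker's inequality completes the proof.

(b) For large $N$ we are in Case 1 or Case 2, with $\ell/N\to u$. Choose $b_N$ so that $\gamma=\gamma_{b_N}$ has $\Tr\gamma L=\ell$. Then $b_N\to b$, and $(1-q)(b-\beta_*)>0$. We can write
\[
\rho=\frac{\gamma\,h(L-\ell)}{\Tr\gamma\,h(L-\ell)},\qquad h(y)=e^{(b_N-\beta_*)y}\,w(\ell+y).
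\]
For $q<1$, $w(\ell+y)\le\mathbf 1_{y\le0}$. For $q>1$, $w(\ell+y)\le\min(1,e^{\beta_*y})$. In both cases $h(y)\le e^{-\kappa|y|}$ for some fixed $\kappa>0$.

In the state $\gamma$, each of $L_A$, $L_B$ and $L$ is a sum of independent bounded variables, with variance of order $N$. By the Berry--Esseen theorem, its standardized distribution function is uniformly within $C/\sqrt N$ of $\Phi$. So for each of the three variables, an interval of length $2$ has probability at most $C/\sqrt N$. Also, for a sufficiently large fixed $W$, the event $-W\le L-\ell\le-1$ has probability at least $1/\sqrt N$. On this event $h\ge c$. Hence
\begin{equation}\label{dom}
\rho\le C\sqrt N\,e^{-\kappa|L-\ell|}\,\gamma .
\end{equation}
Since $\gamma$ is a product, $I\le D(\rho\|\gamma)\le\frac12\ln N+C$.

Measure the integer parts $m$ and $n$ of $L_A$ and $L_B$. Their distribution $P$ in $\rho$ satisfies, by (\ref{dom}),
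\[
P(m,n)\le CN^{-1/2}e^{-\kappa|m+n-\ell|},\qquad P(m+n=k)\le Ce^{-\kappa|k-\ell|}.
\]
Let $\mathcal H$ denote Shannon entropy. The first bound gives $P(m)\le CN^{-1/2}$, so $\mathcal H(m)\ge\frac12\ln N-C$. The second gives $\mathcal H(m+n)\le C$. Local measurements cannot increase mutual information, so
\[
I\ge\mathcal H(m)-\mathcal H(m|n)\ge\mathcal H(m)-\mathcal H(m+n)\ge\tfrac12\ln N-C .
\]
In a product state the same measurement has a distribution $t_mt'_n$. Therefore
\begin{align*}
1-\delta(\rho,\tau_A\otimes\tau_B)&\le\sum_{m,n}\sqrt{P(m,n)\,t_mt'_n}\\
&\le CN^{-1/4}\sum_{m,n}e^{-\kappa|m+n-\ell|/2}\,\frac{t_m+t'_n}{2}\le CN^{-1/4}.
\end{align*}

(c) First consider states of Case 1 or Case 2 with $(\ell-\langle L\rangle)/\sqrt V\to y$. By the central limit theorem, $w$ differs by $o(1)$ in $L^1(\sigma)$ from the indicator of $L<\ell$ if $q<1$, and from that of $L>\ell$ if $q>1$. So $Y\to\Phi(y)$ or $\Phi(-y)$ respectively, and $\delta(\rho,\sigma)=1-Y+o(1)$.

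From (\ref{w}),
\[
\Tr\rho^q=Z_*^{1-q}\,e^{\lambda\ell}\,Y^{-q}\,\big\langle e^{\lambda(L-\ell)}w^q\big\rangle .
\]
The function inside the mean is at most $1$. For any $\eta>0$, it is at least $c\,e^{-a\eta\sqrt V}$ when $L-\ell$ lies in $[-\eta\sqrt V,-1]$ if $q<1$, or in $[0,\eta\sqrt V]$ if $q>1$. These intervals have probabilities bounded away from zero. The mean is therefore $e^{o(\sqrt N)}$, and
\[
R=\ln Z_*+\beta_*\ell+o(\sqrt N)=S_1(\sigma)+y\beta_*\sqrt V+o(\sqrt N).
\]

Now take the sequence in the statement. For any $\eta>0$, its entropy eventually lies strictly between those obtained with $y=z-\eta$ and $y=z+\eta$. Since $R$ is monotone in $\beta$, its multiplier lies between the corresponding two multipliers. So it belongs to the same case, with $y=z$, and the limit of $\delta(\rho,\sigma)$ follows.
\end{proof}

As an example, take $q=1/2$ and identical two-level units whose excited level has $\lambda H_1=1/2$. In $\sigma$ the excited population is $1/5$. Let $\mathcal H_2$ be the binary entropy. By Theorem \ref{T2}(a), the equilibrium population tends to the solution $p<1/2$ of $\mathcal H_2(p)=r$ when $r<\mathcal H_2(1/5)$. It tends to $1/5$ on the whole interval $\mathcal H_2(1/5)\le r<\ln2$.

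A calculation based on identical independent units gives instead $2\ln(\sqrt p+\sqrt{1-p})=r$. The two answers agree only at $r=\ln(9/5)$. Assuming the factorization from the outset thus gives wrong one-unit populations, even in the thermodynamic limit.

\section{The first law: heat and work}

In \cite{Wang} the change of $E$ is divided into the heat $\Tr H\,d\rho^q=dS/\beta$ and the work $\Tr\rho^q\,dH$. We now relate these to the temperature $1/b$.

Consider heat first, with the Hamiltonian fixed. By Theorem \ref{T1}(a), the Gibbs entropy of the equilibrium state is $Ns(u)+o(N)$. In the free phase $s(u)=r$, so $du=dr/b$. This is the Clausius relation, with the same temperature as in the zeroth law. In the locked phase $u$ does not depend on $r$. Heat supplied there changes $r$ but moves the state only by an exponentially small distance.

For work, let an external variable $\xi$ change $L$ into $L+\xi X$, with $X$ self-adjoint. Assume that
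\[
\psi(b,\xi)=\lim\frac1N\ln\Tr e^{-b(L+\xi X)}
\]
exists near $\xi=0$ and is differentiable there. The force given by MBS is $f=-b^{-1}\partial_\xi\psi(b,0)$. We show that the nonextensive force is proportional to it, with a factor
\[
\Lambda=\Tr\rho^q(1-\lambda H)=1+(1-q)S-\lambda E>0
\]
that is the same for all bodies and all external variables.

\begin{theorem}\label{T3}
Assume the hypotheses of Theorem \ref{T1}. If $q>1$, assume also $r>\psi(\beta_*)$. Then, at $\xi=0$,
\[
\frac{\Tr\rho^q\,\partial_\xi H}{N\Lambda}\to f,\qquad \frac{\Tr\rho X}{N}\to f .
\]
\end{theorem}

\begin{proof}
Since $\rho$ commutes with $L$, differentiation under the trace gives $\Tr\rho^q\partial_\xi H=\Lambda\Tr\pi X$, where
\begin{equation}\label{pi}
\pi=\frac{\rho^qe^{-\lambda L}}{\Lambda}=\frac{\sigma w^q}{\langle w^q\rangle},\qquad \sigma w^q=Y^qZ_*^{q-1}\rho^qe^{-\lambda L}.
\end{equation}
We first prove that $D(\pi\|\gamma_b)=o(N)$, arguing along the same subsequences as before.

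Under (A), $w^q-1$ does not change sign, and it suffices to show that $|\langle w^q\rangle-1|$ is exponentially small. In Cases 1, 2 and 3 this follows from $|w^q-1|\le\max(1,q)|w-1|$. In Case 4, splitting at $L=\eta N$ and using (\ref{pi}) gives
\[
1\le\langle w^q\rangle\le w_\eta^q+Y^q\,e^{a\eta N}\,e^{-(q-1)(R-\ln Z_*)}.
\]
The last term is exponentially small for small $\eta$, because $r>\psi(\beta_*)$.

Under (B), the weight $e^{-\beta_*x}w(x)^q$ obeys the upper bound given for $g$ in Case 1 or Case 2. Its trace is at least $e^{N[s(v)-\beta_*v]+o(N)}$. For $q<1$ this follows from $w^q\ge w$. For $q>1$, keep only the levels in $(\ell,N(v+\eta)]$ and then let $\eta\to0$. On these levels $w^q\ge c$, and their number is $e^{Ns(v+\eta)+o(N)}$ because $s$ is strictly increasing near $v$. So $L/N$ concentrates at $v$ in $\pi$, and the estimate (\ref{S1}) applies to $\pi$ as it did to $\rho$. This gives $D(\pi\|\gamma_b)=o(N)$.

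Now let $\tau$ be $\pi$ or $\rho$. The Gibbs variational principle gives
\[
\ln\Tr e^{-b(L+\xi X)}\ge\ln\Tr e^{-bL}-D(\tau\|\gamma_b)-b\xi\Tr\tau X .
\]
Divide by $N$, let $N\to\infty$, and then let $\xi\to0$ from each side. We obtain $N^{-1}\Tr\tau X\to f$.
\end{proof}

The extra condition for $q>1$ is needed. Suppose $r<\psi(\beta_*)$. Then $r$ is locked, since $\psi(\beta_*)<s_*$. Using (\ref{pi}) and $\Lambda\ge\Tr\rho^q$, the probability of $L>\eta N$ in $\pi$ is at most $2e^{-(q-1)(\ln Z_*-R)}$ for large $N$. This tends to zero for every $\eta>0$. With $X=L$, the first limit in Theorem \ref{T3} is then $0$, whereas $f=u_*>0$.

Theorem \ref{T3} also gives the mechanical part of the zeroth law. Let $\xi$ displace a wall between $A$ and $B$, so that $X=X_A-X_B$, and let both bodies have well-defined forces. Then $f=f_A-f_B$. The nonextensive force on the wall vanishes at leading order exactly when $f_A=f_B$, with both forces evaluated at the common temperature $1/b$.

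\section{Conclusion}

For the unnormalized expectation and the energy rule (\ref{rule}), the zeroth law follows from the maximum entropy principle alone. It needs neither a factorized state nor a coupling adjusted to the temperature. The common temperature is given by (\ref{b}) and is bounded on one side by $(1-q)/\lambda$. The product state of \cite{Wang} is exact at one value of the entropy and exponentially accurate on a whole interval. Across the transition, for bodies made of identical units, the mutual information changes from exponentially small to $\frac12\ln N+O(1)$.

Fixing $S$ fixes $\Tr\rho^q$, so the same states minimize the normalized energy $E/\Tr\rho^q$ at given entropy. Theorems \ref{T1} and \ref{T2} therefore describe the normalized formalism as well. Our results concern the thermodynamic limit, with one value of $q$ and concave entropies. We have not treated bodies with different $q$ or with nonconcave entropy.

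\end{document}
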